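\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\miss}{miss}

\title{Packing Problems in Random Order Streams:\\ One Pass Simulates Many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
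\maketitle

\begin{abstract}
We study \emph{packing problems} in the streaming model: weighted items arrive one at a time, and the goal is to output a heavy subset that belongs to a given downward-closed family. \textsf{Interval Selection} is a typical example. Both additional passes and a random arrival order are known to help for such problems, but their effects have been analysed one problem at a time.

We show that, for \emph{every} packing problem, the two relaxations have nearly the same power. Suppose that solutions have at most $k$ items and that the optimum can be estimated within a factor $c$ using $p$ adversarially ordered passes and $s$ bits. Then a single random order pass with $\tO(k^2ps)$ bits finds a solution with expected approximation ratio arbitrarily close to
\[
 c+\frac1{e-1}.
\]
The term $1/(e-1)\approx0.582$ is best possible for every $c\ge1$. Conversely, every random order algorithm can be simulated in $O(\log n)$ adversarially ordered passes, with essentially the same ratio and with a space overhead polynomial in $k$.

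As applications, we obtain one-pass random order algorithms with approximation factor $1-1/e-\eps$ for intervals of arbitrary lengths and weights, and with constant factors for weighted rectangles and boxes. For intervals and rectangles the space is near-linear in the largest number of disjoint input objects. Up to polylogarithmic factors in the space, the first result answers a question of Alexandru et al.\ [arXiv 2026], who asked whether $1/2$ can be beaten for arbitrary lengths.

The proofs characterise both models by the existence of a small family of \emph{containers}, which we extract from an arbitrary streaming algorithm by an information-theoretic argument.
\end{abstract}

\newpage

\section{Introduction}

A streaming algorithm reads a long sequence of items and has far too little memory to keep them. If the sequence is adversarially ordered and can be read only once, many optimisation problems admit only weak approximations. Two relaxations are therefore in common use. One allows several passes over the stream. The other assumes that the items arrive in uniform random order.

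\textsf{Interval Selection}, which asks for a largest set of disjoint intervals, shows the effect of both. In one adversarial pass and small space, the optimal approximation factor is $2/3$ for unit lengths and $1/2$ for arbitrary lengths \cite{ehr16,cp17}. If lengths and weights are both arbitrary, no constant factor is possible \cite{ddk23}. With more passes, the unweighted factor tends to $1$ \cite{ehr16}. Recently, Alexandru, Diddapur, Halld\'orsson, Konrad and Naidu \cite{adhkn26} showed that one random order pass achieves $0.7401$ in expectation for unit lengths and cannot exceed $8/9$. They asked whether random order also beats $1/2$ for arbitrary lengths. Random order likewise helps for matching \cite{b20,fhm26} and for submodular maximisation \cite{bfls26}.

Each of these results exploits the structure of its problem. In this paper we ask what random order can do \emph{in general}. It is natural to expect it to act as a substitute for additional passes, since different parts of the stream look alike. However, cutting the stream into $p$ parts does not simulate $p$ passes. A multi-pass algorithm may rely on seeing the same items again, and each part holds only a $1/p$ fraction of an optimal solution. We show that the expectation is nevertheless correct for all packing problems, and we determine the exact loss in the approximation ratio.

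\subsection{Our Results}

A \emph{packing problem} consists of a universe of $u$ items with weights in $\{1,\dots,W\}$ and a downward-closed family of feasible sets. For an input $X$ of $n$ items, $\opt(X)$ is the largest weight of a feasible subset, and the \emph{rank} of $X$ is the largest size of one. A solution has \emph{ratio} $c\ge1$, or \emph{factor} $1/c$, if it weighs at least $\opt(X)/c$. The notation $\tO$ hides factors polynomial in $c$, $1/\eps$ and $\log(nuW)$, and $K$ denotes a sufficiently large absolute constant. Our main result is the following.

\begin{theorem}\label{thm:main}
Consider any packing problem and any $\eps\in(0,1)$. Suppose that a randomized $p$-pass algorithm with $s$ bits of memory outputs a number in $[\opt/c,\opt]$ with probability at least $2/3$, on every adversarially ordered stream of rank at most $2k$ and length at most $Kk^2ps/\eps^4$.

Then there is a one-pass algorithm for random order streams of rank at most $k$, and of any length, that uses $\tO(k^2ps)$ bits and outputs a solution of expected weight at least
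\[
 \frac{1-\eps}{c+\frac1{e-1}}\cdot\opt .
\]
\end{theorem}

The number of passes affects only the space. Moreover, the given algorithm only has to estimate the optimum, while the new one finds a solution. The loss in the ratio cannot be reduced.

\begin{theorem}\label{thm:lb}
For every $c\ge1$ and $\eps>0$ there is an infinite family of unweighted packing problems of constant rank, each with a stream length $n=u^{\Theta(1)}$, such that:
\begin{enumerate}
\item A deterministic algorithm achieves ratio $c$ in adversarial order with $O(1)$ passes and $O(\log n)$ bits.
\item Every one-pass random order algorithm with expected ratio $c+\frac1{e-1}-\eps$ needs $n^{\Omega(1)}$ bits.
\end{enumerate}
\end{theorem}

In the opposite direction there is essentially no loss in the ratio, and logarithmically many passes always suffice.

\begin{theorem}\label{thm:converse}
Consider any packing problem and any $\eps\in(0,1)$.
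\begin{enumerate}
\item Under the hypothesis of Theorem~\ref{thm:main}, there is an algorithm for adversarially ordered streams of rank at most $k$ that makes $O(\eps^{-1}\log n)$ passes, uses $\tO(k^2ps)$ bits, and finds a solution of ratio $(1+\eps)c$ with probability at least $2/3$.
\item Suppose instead that a $p$-pass \emph{random order} algorithm with $s$ bits finds solutions with expected ratio $c$ on all inputs of rank at most $2k$ and length at most $Kc^3k^4ps/\eps^5$. Then the conclusions of part~1 and of Theorem~\ref{thm:main} both hold with $\tO(k^5ps)$ bits.
\end{enumerate}
\end{theorem}

To summarise, allow space polynomial in the rank and in $\log(nuW)$. Let $c_{\rm multi}$ be the infimum of the ratios achievable with polynomially many adversarial passes, and let $c_{\rm rand}$ be that for one random order pass. Then, for every family of packing problems,
\[
 c_{\rm multi}\ \le\ c_{\rm rand}\ \le\ c_{\rm multi}+\frac1{e-1}.
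\]

For specific problems, our algorithm can be used directly, which avoids the factor $k^2$.

\begin{theorem}\label{thm:geo}
Let $\alpha$ be the largest number of pairwise disjoint objects in the input, which need not be known. For finding a maximum-weight set of disjoint objects, one random order pass achieves:
\begin{enumerate}
\item expected factor $1-1/e-\eps$ for intervals of arbitrary lengths, in expected space $\tO(\alpha)$;
\item a constant expected factor for axis-parallel rectangles, and for pseudo-disks, in expected space $\tO(\alpha)$;
\item expected ratio $4^d+1$ for axis-parallel boxes in $\mathbb R^d$, for any fixed $d$, in expected space $\tO(\alpha^{2d})$.
\end{enumerate}
\end{theorem}

Since $1-1/e>0.632$, part~1 answers the question of \cite{adhkn26} affirmatively, up to a polylogarithmic factor in the space. It does so even for weighted intervals, where adversarial order admits no constant factor.

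Our results concern space only, and we place no bound on running time. Theorems~\ref{thm:main} and~\ref{thm:converse} are aimed at inputs that are much longer than their solutions, as in geometric packing. They say nothing new about, for instance, matching in graphs, where $k^2$ words already suffice for an exact solution.

\subsection{Techniques}

All our upper bounds pass through one combinatorial object. A \emph{container} for an input $X$ is a set of items that includes almost all of $X$ and whose optimum is at most $c\cdot\opt(X)$. We need every input to have a container with a short description.

\paragraph{The Algorithm.}
We take a weighted vote among the containers whose optimum is at most about $c$ times that of the stored items. The items that win the vote form a \emph{filter}, which again has small optimum, and we store every arriving item outside the filter. The standard analysis of weighted majority \cite{lw94} shows that few items are stored. From time to time we also freeze a copy of the filter and store all later items outside that copy.

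Thus every item $x$ of an optimal solution has a time $\theta_x$ after which it is certain to be stored on arrival. If these times are early, we store much of the optimal solution. If they are late, the filters contain much of the optimal solution, so the stored items already have a large optimum. The filter also contains everything stored so far, which couples the two cases. The best combination of the resulting inequalities gives $c+1/(e-1)$.

\paragraph{From Algorithms to Containers.}
Given an arbitrary algorithm and a sample $S$ of the input, we run the algorithm on a random stream drawn from $S$. The container described by $S$ consists of the items that can be planted in this stream almost without changing the distribution of the algorithm's memory states. Since the memory is small, most input items have this property. By the cut-and-paste property of protocols (see \cite{bjks04}), $k$ such items can be planted together and still go unnoticed. A correct algorithm must notice a heavy solution, so the container holds none.

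\paragraph{The Lower Bound.}
As in \cite{adhkn26,ccm16}, we hide solution items among many decoys, so that an item is lost unless enough other items arrive before it. We use polynomial secret sharing \cite{s79} to control what ``enough'' means: the $i$-th hidden item becomes recognisable once $i$ solution items have been caught. The number of caught items then grows like $e^t-1$ with the time $t$. Some care is needed to make the problem solvable in several passes on \emph{all} inputs. For this we also declare sets in general position to be feasible.

\subsection{Further Related Work}

Keeping only the items that violate a certificate learnt from the stream is a known strategy. Bernstein \cite{b20} used it for matching, and Farhadi, Hajiaghayi and Mahdavi \cite{fhm26} used dual prices in their recent $(1-\eps)$-approximation for that problem. Closest in spirit to Theorem~\ref{thm:main} is the work of Buchbinder, Feldman, Liu and Sarkar \cite{bfls26}. They turn offline algorithms into random order algorithms, with an additive loss in the ratio, for $p$-systems and related constraints. Their filter relies on the exchange properties of these constraints, whereas we assume only that some streaming algorithm exists.

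Our multi-pass algorithm is Clarkson's reweighting scheme \cite{c95}, which was used in streams in \cite{akz19,a25}. The word ``container'' is borrowed from extremal combinatorics \cite{bms15,st15}, but we use no result from that theory. For independent sets of squares, rectangles and segments in adversarial order, see \cite{cdk19,bko22}.

\subsection{Outline}
Section~\ref{sec:prelim} fixes the model and defines containers. Section~\ref{sec:alg} turns containers into algorithms. Section~\ref{sec:extract} turns algorithms into containers and proves Theorems~\ref{thm:main} and~\ref{thm:converse}. Sections~\ref{sec:geo} and~\ref{sec:lb} prove Theorems~\ref{thm:geo} and~\ref{thm:lb}, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $[m]=\{1,\dots,m\}$, $z_+=\max\{z,0\}$, and $\TV$ denotes total variation distance.

\subsection{Packing Problems and Streams}

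A packing problem is a triple $(U,\cI,w)$, where $|U|=u\ge2$, the family $\cI\subseteq2^U$ is nonempty and closed under taking subsets, and $w:U\to[W]$. The functions $\opt$ and $\rank$ are monotone and subadditive. In geometric problems, $U$ consists of the weighted objects that can be written in a given number of bits.

The input is a sequence of $n$ items. Repetitions are allowed, and we identify a sequence with its set of items when convenient. The algorithm knows the problem and $n$. Space is the number of bits kept between arrivals. The algorithms in our hypotheses and in our lower bound may also read a finite random string, their \emph{coins}, at no cost. A random order algorithm sees the same uniform random order in every pass and must always output a feasible subset of its input. It has \emph{expected ratio} $c$ if, for every input, the expected weight of its output, over the order and the coins, is at least $\opt/c$.

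\subsection{Containers}

A \emph{container system} is a family $\cC$ of subsets of $U$ together with a prefix-free binary code. We write $\ell(C)$ for the length of the codeword of $C$, so that $\sum_C2^{-\ell(C)}\le1$.

\begin{definition}\label{def:cert}
The system $\cC$ \emph{$(c,\eps,\kappa)$-certifies} a set $X\subseteq U$ if, for every probability distribution $\mu$ on $X$, some $C\in\cC$ satisfies
\[
 \ell(C)\le\kappa,\qquad \mu(C)\ge1-\eps,\qquad \opt(C)\le c\cdot\opt(\supp\mu).
\]
\end{definition}

We always assume $\kappa\ge1$, and from now on $0<\eps\le1/8$.

\subsection{Planting an Item}

To \emph{plant} an item $x$ in a sequence means to overwrite a uniformly random entry by $x$. We use the following standard bound, which also underlies the hardness of \textsf{INDEX}.

\begin{lemma}\label{lem:plant}
Let $Z$ be a sequence of $N$ independent samples from a distribution $\nu$, and let $Z^x$ be $Z$ with $x$ planted. Let $f$ be a function with at most $2^s$ values, and let $\nu'$ be a distribution with $\nu'\le D\nu$ pointwise. Then
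\[
 \Exp_{x\sim\nu'}\TV\big(f(Z^x),f(Z)\big)\le\sqrt{Ds/N}.
\]
\end{lemma}
\begin{proof}
The law of $f(Z^x)$ is the average over $i\in[N]$ of the law of $f(Z)$ given $Z_i=x$. By convexity of relative entropy and independence of the $Z_i$,
\[
 \Exp_{x\sim\nu}\mathrm{KL}\big(f(Z^x)\,\|\,f(Z)\big)\le\frac1N\sum_{i=1}^NI\big(f(Z);Z_i\big)\le\frac{H(f(Z))}N\le\frac sN.
\]
Replacing $\nu$ by $\nu'$ in the expectation costs at most a factor $D$. Now apply the inequalities of Pinsker and Jensen.
\end{proof}

\section{From Containers to Algorithms}\label{sec:alg}

The main result of this section is the following.

\begin{proposition}\label{prop:onepass}
Suppose that $\cC$ $(c,\eps,\kappa)$-certifies the input $X$. In random order, Algorithm~\ref{alg} uses expected space $\tO(\kappa)$ and outputs a solution of expected weight at least $(1-O(\eps))\opt(X)/(c+\frac1{e-1})$. The algorithm need not know $\kappa$. If $\kappa$ is known, the space bound can be made to hold in the worst case.
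\end{proposition}

We describe the algorithm as if each stream entry had an independent uniform \emph{arrival time} in $[0,1]$. Only the position of each arrival relative to the times $t_1,\dots,t_B$ chosen by the algorithm matters. It can therefore simulate this model exactly, by drawing the numbers of arrivals between these times from the appropriate multinomial distribution.

The \emph{level} of a nonempty set $S$ is the least number in $\{0,1,(1+\eps),(1+\eps)^2,\dots\}$ that is at least $\opt(S)$. It is at most $(1+\eps)\opt(S)$, and subsets of $X$ have $O(\eps^{-1}\log(2nW))$ different levels. For a level $v$, let $\cC_v=\{C\in\cC:\opt(C)\le cv\}$. For a list $\Gamma$ of items, let $\miss(C,\Gamma)$ be the number of its entries outside $C$, and give each $C\in\cC_v$ the \emph{vote}
\[
 2^{-\ell(C)-\miss(C,\Gamma)}.
\]
The \emph{filter} $F(v,\Gamma)$ is the set of items $x\in U$ such that the containers not containing $x$ hold at most a $4\eps$ fraction of the total vote. A filter is kept in memory as the pair $(v,\Gamma)$.

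\begin{algorithm}[ht]
\caption{The one-pass algorithm}\label{alg}
\textbf{Initialisation:}
\begin{algorithmic}[1]
\State $S\gets\emptyset$, \ $F\gets\emptyset$, \ $B\gets\lceil1/\eps\rceil$
\State For each $j\in[B]$, draw $t_j$ independently and uniformly from $[\frac{j-1}B,\frac jB)$
\end{algorithmic}
\textbf{During the Stream:}
\begin{algorithmic}[1]
\State At time $t_j$, freeze a copy $F_j\gets F$ of the current filter
\For{\textbf{each} arriving item $x$}
 \If{$x\notin F$, or $x\notin F_j$ for some $F_j$ frozen so far}
  \State $S\gets S\cup\{x\}$
  \If{$x$ is the first item, or the level of $S$ has changed}
   \State $v\gets$ the level of $S$, \ $\Gamma\gets$ the empty list
  \EndIf
  \While{$S\not\subseteq F(v,\Gamma)$}
   \State Append the first item of $S\setminus F(v,\Gamma)$ to $\Gamma$
  \EndWhile
  \State $F\gets F(v,\Gamma)$
 \EndIf
\EndFor
\end{algorithmic}
\textbf{Output:} A feasible subset of $S$ of maximum weight
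\end{algorithm}

Note that discarding an item does not change $S$ or any filter.

\subsection{Properties of the Filter}

Let $c'=c(1+\eps)/(1-4\eps)$. Call an arrival a \emph{mistake} if the item lies outside the current filter $F$.

\begin{lemma}\label{lem:filter}
For every arrival order and every choice of freezing times:
\begin{enumerate}
\item $|\Gamma|\le\kappa/\eps$ at all times; in particular, the while loop terminates.
\item Between arrivals, $S\subseteq F$ and $\opt(F)\le c'\opt(S)$.
\item The number of mistakes is at most some $M=O(\kappa\eps^{-2}\log(2nW))$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $S\ne\emptyset$ has level $v$, then $\cC_v\neq\emptyset$, by Definition~\ref{def:cert} applied to the uniform distribution on $S$.

1. The total vote is at most $1$ when $\Gamma$ is empty. Each appended item halves more than a $4\eps$ fraction of it, so the total vote is at most $(1-2\eps)^{|\Gamma|}\le2^{-2\eps|\Gamma|}$. All entries of $\Gamma$ lie in $S$. Applying Definition~\ref{def:cert} to a uniformly random entry of $\Gamma$, we find $C\in\cC_v$ with $\ell(C)\le\kappa$ and $\miss(C,\Gamma)\le\eps|\Gamma|$. Its vote is at least $2^{-\kappa-\eps|\Gamma|}$. Comparing the two bounds gives $\eps|\Gamma|\le\kappa$.

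2. The while loop ensures $S\subseteq F$. Let $T\subseteq F$ be feasible, and draw $C\in\cC_v$ with probability proportional to its vote. Since $T\cap C$ is feasible,
\[
 (1-4\eps)\,w(T)\le\Exp w(T\cap C)\le cv\le c(1+\eps)\opt(S).
\]

3. Each mistake starts a new level or appends an item to $\Gamma$. By part~1, there are at most $\kappa/\eps+1$ mistakes per level.
\end{proof}

\subsection{Bounding the Expected Approximation Ratio}

\begin{lemma}\label{lem:ratio}
The weight $A$ of the output satisfies $\big(c'+\frac1{e-1}\big)\Exp A\ge(1-4/B)\opt(X)$.
\end{lemma}
\begin{proof}
Fix the freezing times and an optimal solution $T$. For $x\in T$, mark one occurrence of $x$ in the stream. The \emph{run without $x$} is the run in which this occurrence is omitted and all other arrival times are unchanged. Let $\theta_x$ be the first time $t_j$ at which the filter frozen in the run without $x$ does not contain $x$, and let $\theta_x=1$ if there is no such time. Define
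\[
 \varphi(t,\theta)=\mathbf 1[t<\theta]+(t-\theta)_+ .
\]

Condition on all arrival times except that of the marked occurrence. This fixes $\theta_x$. The real run agrees with the run without $x$ until the marked occurrence arrives, and it continues to agree if that occurrence is discarded. Hence $x$ is stored whenever it arrives after $\theta_x$, which has probability $1-\theta_x$.

We claim that $x\in F_j$ with conditional probability at least $\varphi(t_j,\theta_x)$. Suppose first that $t_j<\theta_x$. If the marked occurrence was stored before $t_j$, then $x\in F_j$ because the filter contains $S$. Otherwise the two runs agree up to time $t_j$, and $x\in F_j$ by the definition of $\theta_x$. Suppose next that $t_j\ge\theta_x$. With probability $t_j-\theta_x$ the marked occurrence arrives between $\theta_x$ and $t_j$. It is then stored, and so $x\in F_j$. This proves the claim.

At the end of the stream, $w(T\cap S)\le A$, and $w(T\cap F_j)\le c'A$ by Lemma~\ref{lem:filter}. Therefore
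\begin{equation}\label{eq:two}
 \Exp A\ge\sum_{x\in T}w(x)\Exp[1-\theta_x]
 \qquad\text{and}\qquad
 c'\Exp A\ge\sum_{x\in T}w(x)\Exp\varphi(t_j,\theta_x)\quad\text{for all }j\in[B].
\end{equation}

We combine these inequalities using the probability density $\lambda(t)=e^{1-t}/(e-1)$ on $[0,1]$. For $\theta\in[0,1]$ we have $\int_0^\theta e^{1-t}\,dt=e-e^{1-\theta}$ and $\int_\theta^1(t-\theta)e^{1-t}\,dt=e^{1-\theta}-1-(1-\theta)$. Hence
\begin{equation}\label{eq:identity}
 \int_0^1\lambda(t)\varphi(t,\theta)\,dt+\frac{1-\theta}{e-1}=1 .
\end{equation}
Put $t_{B+1}=1$ and $\lambda_j=\int_{t_j}^{t_{j+1}}\lambda(t)\,dt$, so that $\sum_j\lambda_j\le1$. For $t\in[t_j,t_{j+1})$ we have $t-t_j\le2/B$, and thus $\varphi(t_j,\theta)\ge\varphi(t,\theta)-2/B$. The range $[0,t_1)$ contributes at most $2/B$ to the integral in \eqref{eq:identity}. It follows that, for every $\theta$,
\[
 \sum_{j=1}^B\lambda_j\varphi(t_j,\theta)+\frac{1-\theta}{e-1}\ge1-\frac4B .
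\]
Adding the inequalities \eqref{eq:two} with multipliers $\frac1{e-1},\lambda_1,\dots,\lambda_B$ proves the lemma.
\end{proof}

\subsection{Bounding the Space Used}

\begin{lemma}\label{lem:space}
At the end of the stream, $\Exp|S|\le(B^2+1)M$.
\end{lemma}
\begin{proof}
At most $M$ items are stored as mistakes. Let $R_j$ be the number of entries that arrive after $t_j$ and lie outside $F_j$. It suffices to show that $\Exp R_j\le BM$.

Fix $t_1,\dots,t_{j-1}$ and consider the variant of the algorithm that freezes no further filters. It does not depend on $t_j$, and it agrees with the real algorithm until $t_j$. For a stream entry $y$, let $\pi_y(t)$ be the probability that $y$ is outside the current filter at time $t$ when the variant is run without $y$. In the variant, $y$ is a mistake with probability $\int_0^1\pi_y(t)\,dt$. Hence $\sum_y\int_0^1\pi_y(t)\,dt\le M$ by Lemma~\ref{lem:filter}. Given $t_j=t$, the entry $y$ is counted in $R_j$ with probability $(1-t)\pi_y(t)$. The density of $t_j$ is at most $B$, so $\Exp R_j\le BM$.
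\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:onepass}]
Besides $S$, the algorithm keeps $B+1$ filters, each described by a level and at most $\kappa/\eps$ items. The claims on expected space and weight thus follow from Lemmas~\ref{lem:ratio} and~\ref{lem:space}. If $\kappa$ is known, stop when $|S|$ exceeds $(c/\eps)(B^2+1)M$. By Markov's inequality, this reduces the expected weight by at most $(\eps/c)\opt(X)$.
\end{proof}

\subsection{A Multi-Pass Algorithm}

\begin{proposition}\label{prop:multi}
Suppose that $\cC$ $(c,\eps,\kappa)$-certifies the input $X$ and that $\kappa$ is known. In adversarial order, $O(\eps^{-1}\log n)$ passes and $\tO(\kappa)$ bits suffice to find, with probability at least $2/3$, a solution of ratio $c/(1-4\eps)$.
\end{proposition}
\begin{proof}
Make $R=\lceil\eps^{-1}\log(2n)\rceil$ passes. In pass $i$, the \emph{mass} of an entry is $2^h$, where $h$ is the number of containers among $C_1,\dots,C_{i-1}$ that miss it. Let $\mu_i$ be the distribution proportional to the masses. By reservoir sampling, draw a sequence $S_i$ of $r=\lceil\frac4\eps\ln(3R\cdot2^\kappa)\rceil$ independent samples from $\mu_i$. By Definition~\ref{def:cert}, we can choose $C_i$ with $\ell(C_i)\le\kappa$ and $\opt(C_i)\le c\cdot\opt(S_i)$ that misses at most $\eps r$ samples. Keep the codeword of $C_i$ and the best solution found in any $S_i$, and output this solution at the end.

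By the Chernoff bound, a fixed container $C$ with $\mu_i(C)<1-2\eps$ misses at most $\eps r$ samples with probability at most $e^{-\eps r/4}$. At most $2^\kappa$ containers have $\ell(C)\le\kappa$. So, with probability at least $2/3$, we have $\mu_i(C_i)\ge1-2\eps$ for all $i$. The final total mass is then at most $n(1+2\eps)^R\le2^{4\eps R}$, so every entry is missed by at most $4\eps R$ of the $C_i$. For an optimal solution $T$, we obtain
\[
 (1-4\eps)\,w(T)\le\frac1R\sum_iw(T\cap C_i)\le c\cdot\max_i\opt(S_i).\qedhere
\]
\end{proof}

\section{From Algorithms to Containers}\label{sec:extract}

Let $\cA$ be any $p$-pass algorithm with $s$ bits of memory. We build a container system from three parameters: an integer $m$, a threshold $\theta\in(0,1)$, and $\eps$. Set
\begin{equation}\label{eq:params}
 \eta=\theta\eps/3,\qquad N=\lceil ps/\eta^2\rceil,\qquad r=\lceil mN/\eta\rceil .
\end{equation}

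For a nonempty sequence $S$ of items, consider the following experiment. Generate a stream of $m$ \emph{blocks}, each consisting of $N$ independent uniformly random entries of $S$, and run $\cA$ on it. The \emph{transcript} $\Pi_S$ consists of the coins and of the memory state at the end of every block in every pass. It determines the output. Let $\Pi_S^{b,x}$ be the transcript when the item $x\in U$ is planted in block $b$. Define the \emph{influence} of $x$ and the container of $S$ by
\[
 \Inf_S(x)=\frac1m\sum_{b=1}^m\TV\big(\Pi_S^{b,x},\Pi_S\big),
 \qquad
 C(S)=\{x\in U:\Inf_S(x)\le\theta\}.
\]
Our system is $\cC=\{C(S):S\in U^r\}$. We encode $C(S)$ by $S$, using $\kappa=r\lceil\log u\rceil$ bits.

\subsection{Most Items Have Low Influence}

\begin{lemma}\label{lem:cover}
For every distribution $\mu$ on $U$, some $S\in(\supp\mu)^r$ satisfies $\mu(C(S))\ge1-\eps$.
\end{lemma}
\begin{proof}
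Draw $S\sim\mu^r$ and $x\sim\mu$ independently, and let $S^+$ be $S$ with $x$ appended. A random entry of $S^+$ can be coupled with a random entry of $S$ so that they differ with probability at most $1/(r+1)$. Hence the streams generated from $S$ and from $S^+$ can be coupled so that they differ with probability at most $mN/(r+1)\le\eta$, with or without planting. This gives
\[
 \Inf_S(x)\le\Inf_{S^+}(x)+2\eta .
\]

The function $\Inf_{S^+}$ depends only on the multiset of entries of $S^+$. Given this multiset, $x$ is a uniformly random one of these entries, by symmetry. Fix a block $b$, and condition also on the coins and on all other blocks. The transcript is then a function of block $b$, and it is determined by the $p$ memory states at the end of that block. So it takes at most $2^{ps}$ values. Lemma~\ref{lem:plant} with $D=1$ bounds the expected effect of planting $x$ by $\sqrt{ps/N}\le\eta$. Averaging over the conditioning and over $b$, and using convexity of $\TV$, we get $\Exp\Inf_{S^+}(x)\le\eta$.

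Thus $\Exp\Inf_S(x)\le3\eta$, and $\Pr[x\notin C(S)]\le3\eta/\theta=\eps$ by Markov's inequality. Some outcome of $S$ therefore has the required property.
\end{proof}

\subsection{Containers Have Small Optimum}

Fix $S$ and drop it from the notation. For a transcript $\pi$ in the support of $\Pi$, define
\[
 L_{b,x}(\pi)=\frac{\Pr[\Pi^{b,x}=\pi]}{\Pr[\Pi=\pi]},
 \qquad\text{so that}\qquad
 \Exp\big(1-L_{b,x}(\Pi)\big)_+=\TV\big(\Pi^{b,x},\Pi\big).
\]

\begin{lemma}[Cut and paste]\label{lem:paste}
Plant the items $x$ of a set $T$ independently in distinct blocks $b(x)$, and let $\Pi^T$ be the resulting transcript. For every $\pi$ in the support of $\Pi$,
\[
 \Pr[\Pi^T=\pi]=\Pr[\Pi=\pi]\prod_{x\in T}L_{b(x),x}(\pi).
\]
\end{lemma}
\begin{proof}
The transcript is $\pi$ exactly when the coins agree with $\pi$ and every block, in every pass, takes the state that $\pi$ prescribes at its start to the state that $\pi$ prescribes at its end. The condition for a block involves the contents of that block only. So the probability of $\pi$ is a product with one factor for the coins and one for each block. Planting $x$ in block $b$ multiplies the factor of that block by $L_{b,x}(\pi)$.
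\end{proof}

We first treat estimation algorithms for adversarial order.

\begin{lemma}\label{lem:adv}
Let $m=k$ and $\theta=\eps/8$. Suppose that, on every stream of length $mN$ and rank at most $2k$, the output of $\cA$ lies in $[\opt/c,\opt]$ except with probability $\delta=4^{-k-2}$. If $\rank(S)\le k$, then every feasible $T\subseteq C(S)$ with $|T|\le k$ has $w(T)\le(1+\eps)c\cdot\opt(S)$.
\end{lemma}
\begin{proof}
Assign the items of $T$ to distinct blocks $b(x)$ uniformly at random. Call $x$ \emph{bad} for $\pi$ if $L_{b(x),x}(\pi)<1/2$, and \emph{good} otherwise. Over the assignment and $\Pi$, the item $x$ is bad with probability at most $2\Inf_S(x)\le2\theta$. Fix an assignment for which the expected weight of the bad items is at most $2\theta w(T)$. With probability at least $1/2$ over $\Pi$, the good items then weigh at least $(1-4\theta)w(T)$. With probability at least $1-\delta$, the output is at most $\opt(S)$. Both events hold with probability at least $1/4$.

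The set of good items takes at most $2^k$ values. Hence there are a set $T'\subseteq T$ with $w(T')\ge(1-4\theta)w(T)$ and a set $\mathcal P$ of transcripts with $\Pr[\Pi\in\mathcal P]\ge2^{-k}/4$ such that, for each $\pi\in\mathcal P$, all items of $T'$ are good and the output is at most $\opt(S)$. Now plant $T'$. By Lemma~\ref{lem:paste},
\[
 \Pr[\Pi^{T'}\in\mathcal P]\ge4^{-k}/4>\delta .
\]
The planted stream has rank at most $2k$ and contains $T'$, so the output is at least $w(T')/c$ except with probability $\delta$. Therefore $w(T')\le c\cdot\opt(S)$. The lemma follows since $1/(1-4\theta)\le1+\eps$.
\end{proof}

For a random order algorithm, the planted stream must itself be in random order. This requires more blocks and a smaller threshold.

\begin{lemma}\label{lem:rand}
Let $m=\lceil4ck^2/\eps\rceil$ and $\theta=\eps/(4ck)$. Suppose that $\cA$ is a random order algorithm with expected ratio $c$ on inputs of length $mN$ and rank at most $2k$. If $\rank(S)\le k$, then every feasible $T\subseteq C(S)$ with $|T|\le k$ has $w(T)\le(1+\eps)c\cdot\opt(S)$.
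\end{lemma}
\begin{proof}
Generate a stream from $S$, and write the items of $T$ into distinct uniformly random positions. The law of the result is invariant under permutations. So, given its multiset of items, the stream is in uniform random order, and the expected weight of the output is at least $w(T)/c$.

Two items of $T$ share a block with probability at most $k^2/m$. Condition on this not happening, and on the blocks $b(x)$. By Lemma~\ref{lem:paste}, the transcript lies in the support of $\Pi$ with probability
\[
 \Exp\prod_{x\in T}L_{b(x),x}(\Pi)\ \ge\ \Exp\prod_{x\in T}\min\{1,L_{b(x),x}(\Pi)\}\ \ge\ 1-\sum_{x\in T}\TV\big(\Pi^{b(x),x},\Pi\big).
\]
Each $b(x)$ is uniform on $[m]$, so the right-hand side is at least $1-k\theta$ on average.

A transcript in the support of $\Pi$ also arises on some stream of items from $S$, so its output weighs at most $\opt(S)$. Any other output weighs at most $\opt(S)+w(T)$. Hence
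\[
 \frac{w(T)}c\le\opt(S)+\Big(\frac{k^2}m+k\theta\Big)w(T)\le\opt(S)+\frac\eps{2c}\,w(T).\qedhere
\]
\end{proof}

\subsection{Completing the Analysis}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:converse}]
Consider first the hypothesis of Theorem~\ref{thm:main}. The median of $O(k)$ parallel copies of the given algorithm has error probability at most $4^{-k-2}$ and uses $O(ks)$ bits. Build $\cC$ from this algorithm with the parameters of Lemma~\ref{lem:adv}. By \eqref{eq:params},
\[
 mN=O(k^2ps/\eps^4),\qquad r=O(k^2ps/\eps^6).
\]
Under the hypothesis of Theorem~\ref{thm:converse}(2), use the parameters of Lemma~\ref{lem:rand} instead. Then
\[
 mN=O(c^3k^4ps/\eps^5),\qquad r=O(c^4k^5ps/\eps^7).
\]
In both cases, the hypothesis covers streams of length $mN$.

Now declare all sets of more than $k$ items infeasible. This does not change the feasible subsets of an input $X$ of rank at most $k$. In the modified problem, Lemma~\ref{lem:cover} together with Lemma~\ref{lem:adv} or~\ref{lem:rand} shows that $\cC$ $((1+\eps)c,\eps,r\lceil\log u\rceil)$-certifies $X$. Propositions~\ref{prop:onepass} and~\ref{prop:multi} give the required algorithms. To obtain the stated ratios, carry out the argument with $\eps$ divided by a suitable absolute constant.
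\end{proof}

\section{Geometric Packing}\label{sec:geo}

We now construct containers directly. Suppose that every item is a nonempty subset of a ground set $P$ with $|P|\le u^{O(1)}$, and that a set of items is feasible if they are pairwise disjoint. The problem has \emph{gap at most $\gamma$} if, for every $X\subseteq U$ and all nonnegative weights $w'$, the value of the linear program
\[
 \max\Big\{\sum_{x\in X}w'(x)z_x\ :\ z\ge0,\ \sum_{x\ni a}z_x\le1\text{ for all }a\in P\Big\}
\]
is at most $\gamma$ times the largest $w'$-weight of a feasible subset of $X$.

\begin{lemma}\label{lem:lp}
If the gap is at most $\gamma$, then there is a container system that $\big(\frac{1+\eps}{1-\eps}\gamma,\ \eps,\ \tO(\gamma\rank(X))\big)$-certifies every nonempty $X\subseteq U$.
\end{lemma}
\begin{proof}
A container is described by an integer $v\le uW$ and a sequence $a_1,\dots,a_r\in P$. With $Y=(1+\eps)\gamma v$, it is
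\[
 C=\Big\{x\in U:\ \frac Yr\,\big|\{i:a_i\in x\}\big|\ge(1-\eps)w(x)\Big\}.
\]
Summing over disjoint items shows $\opt(C)\le Y/(1-\eps)$. The description has a prefix-free code of length $O(r\log(2|P|)+\log(uW))$.

Given $\mu$, let $X'=\supp\mu$, $v=\opt(X')$, $\alpha=\rank(X')$ and $w'(x)=w(x)+\eps v/\alpha$. Feasible subsets of $X'$ have $w'$-weight at most $(1+\eps)v$. By duality, there are nonnegative prices on $P$, of total $Y$, such that each $x\in X'$ has total price at least $w'(x)$. Draw $r=\lceil2\gamma\alpha/\eps^4\rceil$ independent points with probabilities proportional to the prices. The number of these in $x\in X'$ is binomial with mean at least $rw'(x)/Y\ge\eps^{-3}$. By Chebyshev's inequality, it is at least $1-\eps$ times its mean with probability at least $1-\eps$, and in that case $x\in C$. So $\mu(C)\ge1-\eps$ for some choice of the points.
\end{proof}

For boxes we do not use the linear program.

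\begin{lemma}\label{lem:box}
For closed axis-parallel boxes in $\mathbb R^d$, with $d$ fixed, there is a container system that $(4^d,\eps,\tO(\rank(X)^{2d}))$-certifies every nonempty $X$.
\end{lemma}
\begin{proof}
Let $X'=\supp\mu$ and $\alpha=\rank(X')$. The projections of $X'$ to an axis include at most $\alpha$ pairwise disjoint intervals, so they can be pierced by at most $\alpha$ of their endpoints. Fix such points on each axis. The \emph{type} of a box records, for each axis, the run of consecutive points in its projection. Let $C$ consist of the boxes $x\in U$ for which $X'$ has a box of the same type and of weight at least $w(x)$. Then $X'\subseteq C$. The set $C$ is described by the points and by one weight for each of the at most $\alpha^{2d}$ types whose runs are all nonempty.

Let $T\subseteq C$ be feasible. On each axis, colour the gaps between consecutive points, including the two unbounded gaps, red or blue independently and uniformly. Keep a box of $T$ if, on every axis, the gap just before its run is red and the gap just after its run is blue. Each box is kept with probability $4^{-d}$. Two kept boxes have disjoint projections on some axis. Their runs on this axis cannot be adjacent, since the gap between them would have both colours. So some point lies strictly between the two runs, and any two boxes of these types are disjoint. Replacing each kept box by the heaviest box of $X'$ of its type gives $4^{-d}w(T)\le\opt(X')$.
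\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geo}]
For intervals, rectangles and pseudo-disks, let $P$ contain one point of each face, of any dimension, in the arrangement of $U$. Then $|P|=O(u^2)$. For intervals the constraint matrix is totally unimodular, so $\gamma=1$, and $1+\frac1{e-1}=(1-1/e)^{-1}$. For pseudo-disks, the gap is bounded by an absolute constant, by Chan and Har-Peled \cite{ch12}. The same holds for rectangles, by the theorem of Zerbib \cite{z26} and its extension to weights by Gajjala, Raman and Ray (see \cite{z26}). Parts~1 and~2 now follow from Lemma~\ref{lem:lp} and Proposition~\ref{prop:onepass}. Part~3 follows from Lemma~\ref{lem:box} and Proposition~\ref{prop:onepass} with a small enough $\eps$.
\end{proof}

\section{The Lower Bound}\label{sec:lb}

We now prove Theorem~\ref{thm:lb}. Fix $c\ge1$ and a large integer $v$, and set
\[
 g=\lfloor v/(e-1)\rfloor,\qquad h=\lfloor(c-1)v\rfloor,\qquad k=g+v+h .
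\]
These are constants. The family of problems is indexed by large primes $q$.

\subsection{The Problem}

The integers $1-g,\dots,v$ are called \emph{positions} and are viewed as distinct elements of $\mathbb F_q$. All items have weight $1$, and they are of three kinds.
\begin{itemize}
\item A \emph{polynomial item} is a triple $(i,P,a)$. Here $i$ is a position, $P$ is a polynomial over $\mathbb F_q$ of degree less than $i$ (with $P=0$ if $i\le0$), and $a$ is a vector with an entry $a_j\in\mathbb F_q$ for each $j\in[v]$ with $j>i$. We call $(i,a_j)$ its \emph{$j$-point}.
\item A \emph{label item} is a pair in $[h]\times[q^{3v}]$. Its second coordinate is its \emph{label}.
\item There is one \emph{dummy} item, which lies in no feasible set.
\end{itemize}

Consider a set of polynomial items at distinct positions. It is \emph{consistent} if $a_j=Q(i)$ for any two of its items $(i,P,a)$ and $(j,Q,b)$ with $i<j$ and $j\ge1$. It is \emph{admissible of type $j\in[v]$} if its items at positions below $j$ are consistent, and their $j$-points are \emph{generic}, meaning that no $j+1$ of them lie on a polynomial of degree less than $j$. There is no condition on its other items. It is \emph{admissible of type $v+1$} if it is consistent.

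A set of non-dummy items is \emph{feasible} if it has at most $v$ items, or if its polynomial items form an admissible set and its label items all have the same label. This family is downward closed and has rank at most $k$.

\subsection{A Multi-Pass Algorithm}

\begin{lemma}\label{lem:easy}
A deterministic algorithm achieves ratio $c$ in $v+1$ adversarial passes while storing $O(1)$ items and polynomials.
\end{lemma}
\begin{proof}
It suffices to find a largest admissible set. Indeed, suppose its size is $z$. If the input has at most $v$ distinct non-dummy items, we output all of them. Otherwise we can output $\max\{v,z\}$ items, while $\opt\le\max\{v,z+h\}\le c\max\{v,z\}$.

A \emph{$j$-guess} is a tuple $\pi=(Q_1,\dots,Q_{j-1})$ in which each $Q_l$ is either blank or a polynomial of degree less than $l$. An item $(i,P,a)$ with $i<j$ \emph{fits} $\pi$ if $P=Q_i$ in case $i\ge1$, and $a_l=Q_l(i)$ for every non-blank $Q_l$ with $l>i$. Items at distinct positions that fit the same guess are consistent.

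We construct lists $\cL_j$ of $j$-guesses, starting with the list $\cL_1$ that holds only the empty tuple. In pass $j\le v$, for each $\pi\in\cL_j$ and each position $i<j$, store one item at position $i$ that fits $\pi$ for each value of $a_j$ that occurs. Stop when $2^k+1$ values have been stored, and in that case call $i$ \emph{crowded} for $\pi$. The list $\cL_{j+1}$ extends each $\pi\in\cL_j$ by a blank, and by every polynomial of degree less than $j$ through the $j$-points of $j$ stored items at distinct positions. In pass $v+1$, store one fitting item, if there is one, for each $\pi\in\cL_{v+1}$ and each position. Also store one arbitrary item at each position that occurs. The number of guesses and of stored items is bounded in terms of $k$.

Let $Y$ be an admissible subset of the input, of type $j^*$. We show that the stored items include an admissible set with the same positions. Let $\pi_j$ be the $j$-guess formed by the polynomials of $Y$, with blanks at unused positions. Take the largest $j\le j^*$ with $\pi_j\in\cL_j$. The items of $Y$ below position $j$ fit $\pi_j$. If $j=v+1$, the last pass provides the required set. So let $j\le v$, and let $Y'$ consist of the items of $Y$ at positions below $j$ that are not crowded for $\pi_j$. Each of them has a stored substitute that fits $\pi_j$ and has the same $j$-point.

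The $j$-points of $Y'$ are generic. If $j=j^*$, this holds by admissibility. If $j<j^*$, then $\pi_{j+1}\notin\cL_{j+1}$. So $Y$ has an item at position $j$, and by consistency its polynomial passes through all $j$-points of $Y'$. If $|Y'|\ge j$, this polynomial would have been used to extend $\pi_j$. Hence $|Y'|<j$, and genericity is trivial.

Start with the substitutes of $Y'$, and add stored items fitting $\pi_j$ at the crowded positions of $Y$, one at a time. Each $j$-subset of the points chosen so far forbids one value of $a_j$, so at most $2^k$ values are forbidden and genericity can be maintained. Finally, add arbitrary stored items at the positions of $Y$ that are at least $j$. The result is admissible of type $j$.
\end{proof}

\subsection{The Hard Distribution}

Choose independent uniformly random polynomials $P_1,\dots,P_v$ with $\deg P_j<j$, put $P_i=0$ for $i\le0$, and choose a uniformly random label $\lambda$. The $k$ \emph{true items} are
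\[
 x_i=\big(i,P_i,(P_j(i))_{j}\big)\quad\text{for each position }i,
 \qquad\text{and}\qquad (l,\lambda)\quad\text{for each }l\in[h].
\]
They form a feasible set.

A \emph{decoy} is drawn from the following distribution $\nu$. For each $j\in[v]$, with probability $q^{j-v-1/2}$ it is a uniformly random item at position $j$. For each $l\in[h]$, with probability $q^{-1/2}$ it is $(l,\lambda')$ for a uniformly random label $\lambda'$. Otherwise it is the dummy item.

Let $m=k^3$, $N=q^v$ and $n=mN$. The \emph{real stream} consists of $n$ independent decoys, of which $k$, at distinct uniformly random places, are overwritten by the true items. Its optimum is $k$. Its law is invariant under permutations, so it is a mixture of random order streams.

Go through the true items in order of arrival. Call $x_i$ \emph{caught} if at least $i$ items were caught before it; this always holds for $i\le0$. All other true items, including the label items, are \emph{lost}. The \emph{ideal stream} is obtained by writing only the caught items, so that the decoys remain in the places of the lost ones.

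\begin{lemma}\label{lem:hybrid}
For a one-pass algorithm with $s\le q^{1/3}$ bits, the outputs on the real and the ideal stream have total variation distance at most $1/k+kq^{-1/12}$.
\end{lemma}
\begin{proof}
Fix the coins, and split the stream into $m$ blocks of length $N$. Two true items share a block with probability at most $k^2/m=1/k$. Condition on any assignment of the true items to distinct blocks. This determines which items are lost. Within its block, each true item has an independent uniform place.

We pass from the real stream to the ideal one by removing the lost items one at a time, in order of arrival. Consider the step that removes the lost item $x$ from block $b$. Condition on the earlier blocks, which contain only decoys and caught items, and let $\nu'$ be the conditional law of $x$. We claim that $\nu'\le q^{v-1/2}\nu$.

If $x$ is a label item, its label is still uniform, so $\nu'\le q^{1/2}\nu$. Otherwise $x=x_j$ for some $j\ge1$, and the number $z$ of earlier caught items is at most $j-1$. Their positions are less than $j$, by the definition of being caught. So, for each $l\ge j$, they reveal only $z$ values of $P_l$, none of them at the point $j$. Thus $P_j$ is uniform on a $q^{-z}$ fraction of the polynomials of degree less than $j$, and the values $P_l(j)$ for $l>j$ are uniform and independent of each other and of $P_j$. This gives $\nu'\le q^{z}q^{v-j+1/2}\nu\le q^{v-1/2}\nu$, as claimed.

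Given the earlier blocks, the memory state after block $b$ is a function of that block. The block consists of $N$ independent decoys, with or without $x$ planted. By Lemma~\ref{lem:plant}, the two laws of this state are at distance at most $\sqrt{q^{v-1/2}s/N}\le q^{-1/12}$, on average over $x\sim\nu'$. Given also all the true items, the later blocks are independent of block $b$ and have the same law in both streams. So the step changes the law of the output by at most $q^{-1/12}$. There are at most $k$ steps.
\end{proof}

Let $Z$ be the number of caught items.

\begin{lemma}\label{lem:ideal}
With probability tending to $1$ as $q\to\infty$, the optimum of the ideal stream is at most $\max\{Z,v+1\}+1$.
\end{lemma}
\begin{proof}
The expected number of decoys at position $j$ with polynomial $P_j$ is at most $nq^{j-v-1/2}q^{-j}=mq^{-1/2}$. Two decoys share a label with probability at most $n^2q^{-3v}=m^2q^{-v}$. We may therefore assume that neither happens. Then a feasible set with more than $v$ items has at most one label item, and it remains to bound the size of an admissible set $Y$, of type $j$ say.

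If $Y$ has no decoy, then $|Y|\le Z$. Otherwise let $l\ge1$ be the lowest position of a decoy in $Y$, and let $Q\ne P_l$ be its polynomial. If $l<j$, then every item $x_i\in Y$ with $i<l$ satisfies $P_l(i)=Q(i)$, by consistency. There are at most $l-1$ such $i$, so $|Y|\le(l-1)+(v-l+1)=v$. If $j\le l$, then the items of $Y$ below position $j$ are true items, and their $j$-points all lie on $P_j$. By genericity there are at most $j$ of them, so $|Y|\le j+(v-j+1)=v+1$.
\end{proof}

\begin{lemma}\label{lem:caught}
With probability tending to $1$ as $v\to\infty$, we have $Z\le v+ev^{2/3}$.
\end{lemma}
\begin{proof}
The value of $Z$ depends only on the relative order of the $g+v$ items $x_i$, which is uniform. So we may give them independent uniform arrival times $\tau_i\in[0,1]$. Put $\Delta=v^{2/3}$ and $z(t)=(g+\Delta)e^t-g$, and let $G(t)$ be the number of positions $i$ with $\tau_i\le t$ and $i\le z(\tau_i)$. This is a sum of $g+v$ independent indicators, and
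\[
 \Exp G(t)\le\int_0^t\big(g+z(\tau)\big)\,d\tau=z(t)-\Delta .
\]
By Hoeffding's inequality and a union bound, with probability $1-o(1)$ we have $G(t)\le\Exp G(t)+\Delta-1$ at all multiples $t$ of $1/(g+v)$. The function $G$ is nondecreasing, and its mean grows by at most $1$ between consecutive multiples. So $G(t)\le z(t)$ for all $t\in[0,1]$.

In this event, every caught item $x_i$ satisfies $i\le z(\tau_i)$. Indeed, by induction on the order of arrival, the items caught before $x_i$ are all counted by $G(\tau_i)$, so $i\le G(\tau_i)\le z(\tau_i)$. Hence $Z\le G(1)\le z(1)=(e-1)g+e\Delta\le v+ev^{2/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We have $n=k^3q^v$ and $u=q^{\Theta(v)}$, so $n=u^{\Theta(1)}$, and part~1 is Lemma~\ref{lem:easy}.

For part~2, consider a one-pass algorithm with at most $q^{1/3}$ bits. On the ideal stream, its output is a feasible subset of that stream. All outputs have size at most $k=O(v)$. By Lemmas~\ref{lem:hybrid}, \ref{lem:ideal} and~\ref{lem:caught}, the expected size of the output on the real stream is therefore at most $(1+o(1))v$. Here $o(1)$ tends to zero as $v\to\infty$, provided that $q$ is large enough in terms of $v$. The optimum of the real stream is always
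\[
 k=g+v+h=\Big(c+\frac1{e-1}-o(1)\Big)v .
\]
So, if $v$ is large enough in terms of $c$ and $\eps$, the expected ratio exceeds $c+\frac1{e-1}-\eps$ on some input. Finally, $q^{1/3}=n^{\Omega(1)}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that, for every packing problem and up to factors polynomial in the rank in the space, one random order pass is as good as many adversarial passes, except for an additive $1/(e-1)$ in the approximation ratio. This loss is optimal, and the reverse simulation loses essentially nothing.

Two questions remain open.
\begin{enumerate}
\item Can the factor $k^2$ in Theorem~\ref{thm:main} be removed, perhaps at the cost of a constant factor in the ratio? This would extend the equivalence to semi-streaming algorithms.
\item Theorem~\ref{thm:lb} uses a problem built for the purpose. What is the optimal one-pass random order factor for weighted intervals, which lies between $1-1/e$ and the bound $8/9$ of \cite{adhkn26}? Do boxes in three or more dimensions admit a constant factor in space $\tO(\alpha)$?
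\end{enumerate}

\begin{thebibliography}{99}
\bibitem{adhkn26} C.-M. Alexandru, A. Diddapur, M. M. Halld\'orsson, C. Konrad, and K. K. Naidu. Unit interval selection in random order streams. arXiv:2603.08937, 2026.
\bibitem{a25} S. Assadi. A simple $(1-\epsilon)$-approximation semi-streaming algorithm for maximum (weighted) matching. \emph{TheoretiCS}, 4, 2025.
\bibitem{akz19} S. Assadi, N. Karpov, and Q. Zhang. Distributed and streaming linear programming in low dimensions. In \emph{PODS}, 2019.
\bibitem{bms15} J. Balogh, R. Morris, and W. Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.}, 28, 2015.
\bibitem{bjks04} Z. Bar-Yossef, T. S. Jayram, R. Kumar, and D. Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.}, 68, 2004.
\bibitem{b20} A. Bernstein. Improved bounds for matching in random-order streams. In \emph{ICALP}, 2020.
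\bibitem{bko22} S. Bhore, F. Klute, and J. J. Oostveen. On streaming algorithms for geometric independent set and clique. In \emph{WAOA}, 2022.
\bibitem{bfls26} N. Buchbinder, M. Feldman, S. Liu, and S. Sarkar. Semi-streaming algorithms for submodular maximization under random arrival order. arXiv:2605.14296, 2026.
\bibitem{cp17} S. Cabello and P. P\'erez-Lantero. Interval selection in the streaming model. \emph{Theor. Comput. Sci.}, 702, 2017.
\bibitem{ccm16} A. Chakrabarti, G. Cormode, and A. McGregor. Robust lower bounds for communication and stream computation. \emph{Theory Comput.}, 12, 2016.
\bibitem{ch12} T. M. Chan and S. Har-Peled. Approximation algorithms for maximum independent set of pseudo-disks. \emph{Discrete Comput. Geom.}, 48, 2012.
\bibitem{c95} K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{J. ACM}, 42, 1995.
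\bibitem{cdk19} G. Cormode, J. Dark, and C. Konrad. Independent sets in vertex-arrival streams. In \emph{ICALP}, 2019.
\bibitem{ddk23} J. Dark, A. Diddapur, and C. Konrad. Interval selection in data streams: Weighted intervals and the insertion-deletion setting. In \emph{FSTTCS}, 2023.
\bibitem{ehr16} Y. Emek, M. M. Halld\'orsson, and A. Ros\'en. Space-constrained interval selection. \emph{ACM Trans. Algorithms}, 12(4), 2016.
\bibitem{fhm26} A. Farhadi, M. Hajiaghayi, and M. Mahdavi. Maximum-weight matching in random-order streams: A one-pass $(1-\epsilon)$-approximation. arXiv:2611.17248, 2026.
\bibitem{lw94} N. Littlestone and M. K. Warmuth. The weighted majority algorithm. \emph{Inf. Comput.}, 108, 1994.
\bibitem{st15} D. Saxton and A. Thomason. Hypergraph containers. \emph{Invent. Math.}, 201, 2015.
\bibitem{s79} A. Shamir. How to share a secret. \emph{Commun. ACM}, 22, 1979.
\bibitem{z26} S. Zerbib. A linear bound for piercing axis-parallel rectangles. arXiv:2612.25000, 2026.
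\end{thebibliography}

\end{document}
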